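\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\I}[1]{\mathrm{I}\{#1\}}
\DeclareMathOperator{\sgn}{sgn}

\title{Distilling Nonlocal Boxes by Soft Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that every nonlocal box that is error-free on one of Alice's inputs can be distilled to the Popescu--Rohrlich box, and that the largest faces of the CHSH simplex whose nonlocal boxes all collapse communication complexity have dimension four.
\end{abstract}

\section{Introduction}
\label{sec:intro}
We study which nonlocal boxes can be distilled, i.e., converted without communication into arbitrarily good copies of the Popescu--Rohrlich (PR) box. Our interest is in the faces of the no-signaling polytope, on which some outcomes never occur. We show that passing real numbers instead of bits from one stage of the protocol to the next makes entire four-dimensional faces distillable, and that no larger dimension is possible.

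In the CHSH game, Alice and Bob receive uniform bits $x$ and $y$ and must produce signs $a$ and $b$ with $ab=(-1)^{xy}$. The best winning probability is $3/4$ with shared randomness and $\cos^2(\pi/8)\approx0.854$ with entanglement \cite{tsirelson}, whereas the PR box \cite{pr} always wins. Van Dam \cite{vandam} observed that PR boxes collapse communication complexity: with them, every Boolean function can be computed with one bit of communication. Brassard et al.\ \cite{brassard} extended this to all boxes that win with probability above
\begin{equation}
\label{eq:brassard}
\frac{3+\sqrt6}{6}\approx0.908
\end{equation}
by amplifying a small bias with a tree of majority gates. Botteron, Broadbent, and Proulx \cite{bbp} refined the analysis for anisotropic boxes. Mori \cite{mori} and Shutty, Wootters, and Hayden \cite{swh} showed that several natural generalizations of the majority tree do not improve on \eqref{eq:brassard}.

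Weaker boxes have been treated by distillation \cite{fww,allcock,ewc}. Brunner and Skrzypczyk \cite{bs} found a line segment of distillable boxes that reaches the local set. This segment lies in a \emph{quantum void}, a face on which no nonlocal box is quantum. Rai et al.\ \cite{rai} found such faces in all dimensions up to six, which raises the question of which voids can be explained by requiring that communication complexity be nontrivial. Brito et al.\ \cite{brito} distilled voids of dimensions one and two; see also \cite{algebra}. We are not aware of a void of larger dimension whose nonlocal boxes were all known to be distillable, or all known to collapse communication complexity.

The protocols cited above hand one bit per party from each stage to the next. Such hard decisions are costly: hard-limiting two weakly correlated Gaussian variables multiplies their correlation by $2/\pi$, and a box close to the local set cannot make up for a loss of this size. Local computation is free, however, so the parties may keep the magnitudes of their variables and hard-limit only once, at the very end. An arbitrarily small gain per stage then suffices.

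In this paper we obtain such a gain from a single use of the box. Alice uses her noisy input only when her own variable is nearly zero, so that she has almost nothing to lose. This distills every nonlocal box that has one error-free input, over any finite alphabets and without entanglement. It determines the largest dimension of a void whose nonlocal boxes all collapse communication complexity, and it yields an explicit open region of collapsing boxes that reaches the local set. It does not improve \eqref{eq:brassard} for isotropic boxes; that problem remains open.

Section~\ref{sec:model} fixes the model. Section~\ref{sec:results} defines distillation and collapse and states the results, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:summary} discusses what is left undecided.

\section{Box Model}
\label{sec:model}
A \emph{box} is a conditional law $P(a,b|x,y)$ on finite alphabets such that the law of Alice's output $a$ depends only on her input $x$, and the law of Bob's output $b$ depends only on his input $y$. It is \emph{local} if it can be generated from shared randomness alone, and \emph{nonlocal} otherwise.

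A \emph{protocol} uses shared and private randomness and finitely many independent copies of $P$. Alice holds $u\in\set U$ and Bob holds $v\in\set V$, where $\set U$ and $\set V$ are finite and $|\set U|\geq2$. Each party queries its ends of the boxes in an order, and with inputs, that may depend on everything it has seen. As in \cite{vandam,brassard}, the number of boxes is not restricted. There is no communication unless we say so.

A \emph{binary} box has $x,y\in\{0,1\}$ and $a,b\in\{\pm1\}$. The PR box is the binary box with uniform outputs and $ab=(-1)^{xy}$. A deterministic binary box is a vector $d=(a_0,a_1,b_0,b_1)\in\{\pm1\}^4$. For each input pair $(x,y)$, exactly two deterministic boxes lose the CHSH game on $(x,y)$ and win on the other three input pairs. They form the \emph{antipodal pair} $\{d_{xy},-d_{xy}\}$, where
\begin{align*}
d_{00}&=(1,-1,-1,1), & d_{01}&=(1,1,1,-1),\\
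d_{10}&=(1,-1,1,1), & d_{11}&=(1,1,1,1).
\end{align*}
Each of these eight boxes has a losing event $(a,b,x,y)$ that occurs for none of the others, and the PR box has no losing event. The nine boxes are therefore affinely independent. Their convex hull is the \emph{CHSH simplex} \cite{rai}.

For a set $\set D$ of some of the eight deterministic boxes, let $\set F(\set D)$ denote the convex hull of $\set D$ and the PR box. This face has dimension $|\set D|$. One of its boxes is nonlocal if, and only if, it gives the PR box positive weight, because exactly then does it win with probability above $3/4$.

\section{Distillation and Communication Complexity}
\label{sec:results}
We call $P$ \emph{distillable} if, for every $\epsilon>0$, some protocol produces signs $S$ and $T$ such that
\begin{equation*}
\Pr\bigl(ST=(-1)^{uv}\bigr)\geq1-\epsilon,\qquad u,v\in\{0,1\}.
\end{equation*}
We say that $P$ \emph{collapses communication complexity} if there is a $\delta>0$ such that every function $f\colon\set U\times\set V\to\{\pm1\}$ can be computed with one bit of communication and with success probability at least $1/2+\delta$ on every input. Distillable boxes collapse communication complexity, since van Dam's protocol uses finitely many PR boxes and each can be simulated as accurately as desired.

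Our criterion involves two numbers. Select two inputs of each party and label them $0$ and $1$. For these inputs choose real functions $\alpha_x(a)$ and $\beta_y(b)$, each having second moment $1$ under the corresponding input, and put
\begin{equation}
\label{eq:c}
C_{xy}\triangleq\sum_{a,b}\alpha_x(a)\beta_y(b)P(a,b|x,y),\quad
c_0\triangleq\frac{C_{00}+C_{01}}2,\quad
c_1\triangleq\frac{C_{10}-C_{11}}2.
\end{equation}
We then say that $P$ \emph{admits} $(c_0,c_1)$. By the Cauchy--Schwarz Inequality, $|c_0|\leq1$ and $|c_1|\leq1$. For a binary box one may take $\alpha_x(a)=a$ and $\beta_y(b)=b$. With this choice quantum boxes satisfy Uffink's inequality $c_0^2+c_1^2\leq1$ \cite{uffink}, and boxes that violate it are known to violate information causality \cite{ic}.

\begin{theorem}[Main Result]
\label{thm:main}
Let the box $P$ admit $(c_0,c_1)$.
\begin{enumerate}
\item[(i)] If $c_0=1$ and $c_1\neq0$, then $P$ is distillable.
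\item[(ii)] The box $P$ collapses communication complexity whenever
\begin{equation}
\label{eq:cubic}
c_0^2+\Bigl(\frac2\pi\Bigr)^4|c_1|^3>1.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Given in Section~\ref{sub:main}.
\end{proof}

For illustration, take the binary box with uniform outputs and correlations $c_x(-1)^{xy}$, where $c_0,c_1\geq0$. For this box the conditions of \cite{brassard} and \cite{bbp} both reduce to $c_0+c_1>2\sqrt{2/3}\approx1.633$. Condition \eqref{eq:cubic} holds, for instance, at $(c_0,c_1)=(0.99,0.5)$ and at $(0.9995,0.2)$, where the winning probabilities are about $0.873$ and $0.800$.

On boxes with an error-free input, Part~(i) gives a dichotomy.

\begin{corollary}
\label{cor:dichotomy}
Suppose that Alice has an input $x_*$ for which $a=b$ with probability one, whatever Bob's input. Then $P$ is either local or distillable.
\end{corollary}
\begin{proof}
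Given in Section~\ref{sub:faces}.
\end{proof}

\begin{theorem}
\label{thm:faces}
Let $\set D$ be a set of deterministic vertices of the CHSH simplex.
\begin{enumerate}
\item[(i)] If $\set D\subseteq\{\pm d_{x0},\pm d_{x1}\}$ for some $x$, or if $\set D\subseteq\{\pm d_{0y},\pm d_{1y}\}$ for some $y$, then every nonlocal box in $\set F(\set D)$ is distillable.
\item[(ii)] If $\set D$ meets all four antipodal pairs, or if it meets three of them and contains one of them entirely, then $\set F(\set D)$ contains a nonlocal box that does not collapse communication complexity.
\end{enumerate}
Consequently, the largest dimension of a face $\set F(\set D)$ whose nonlocal boxes all collapse communication complexity is four. The same holds for distillability.
\end{theorem}
\begin{proof}
Given in Section~\ref{sub:faces}.
\end{proof}

Two propositions carry the proofs. The first describes one stage of the protocol. Given $P$ and $f$, we call $\rho\in(0,1)$ \emph{attainable} if for every $\epsilon>0$ some protocol gives Alice a real number $S$ and Bob a real number $T$ such that, for all $(u,v)$,
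\begin{equation}
\label{eq:attainable}
\begin{gathered}
\E[S]=\E[T]=0,\qquad \bigl|\E[S^2]-1\bigr|\leq\epsilon,\qquad \bigl|\E[T^2]-1\bigr|\leq\epsilon,\\
\bigl|\E[ST]-\rho f(u,v)\bigr|\leq\epsilon.
\end{gathered}
\end{equation}
Let $N$, $W_1$, and $W_2$ be independent standard Gaussian random variables, and let $\sgn(\xi)$ be $1$ for $\xi\geq0$ and $-1$ otherwise. Define
\begin{equation*}
m_\rho(w)\triangleq\E\Bigl[\bigl|\rho w+\sqrt{1-\rho^2}\,N\bigr|\Bigr],\qquad
e_\rho(w)\triangleq\E\Bigl[\sgn\bigl(\rho w+\sqrt{1-\rho^2}\,N\bigr)\Bigr]
\end{equation*}
and
\begin{equation}
\label{eq:phi}
\varphi(\rho)\triangleq\sqrt{\E\Bigl[\max\bigl\{c_0^2\rho^2W_1^2,\;c_1^2\,m_\rho(W_1)^2e_\rho(W_2)^2\bigr\}\Bigr]}.
\end{equation}

\begin{proposition}
\label{prop:stage}
Let $P$ admit $(c_0,c_1)$ with $c_1\neq0$, and let $\rho\in(0,1)$ be attainable.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$, some protocol produces signs whose product equals $f(u,v)$ with probability at least $\frac12+\frac1\pi\arcsin(\rho)-\epsilon$, for all $(u,v)$.
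\item[(ii)] The number $\varphi(\rho)$ lies in $(0,1)$ and is attainable.
\end{enumerate}
\end{proposition}
\begin{proof}
Given in Section~\ref{sub:stage}.
\end{proof}

The second proposition supplies the converse. A \emph{moment matrix} of a binary box is a real symmetric $5\times5$ matrix $\Gamma$, indexed by $1,A_0,A_1,B_0,B_1$, that has unit diagonal and satisfies
\begin{equation*}
\Gamma_{1,A_x}=\E[a|x],\qquad \Gamma_{1,B_y}=\E[b|y],\qquad \Gamma_{A_x,B_y}=\E[ab|x,y].
\end{equation*}
The entries $\Gamma_{A_0,A_1}$ and $\Gamma_{B_0,B_1}$ are arbitrary. The boxes that have a positive semidefinite moment matrix are the macroscopically local boxes of Navascu\'es and Wunderlich \cite{nw}.

\begin{proposition}
\label{prop:ml}
A binary box that has a positive semidefinite moment matrix does not collapse communication complexity.
\end{proposition}
\begin{proof}
This is essentially known \cite{nw,almost}. A short proof is included in Appendix~\ref{app:ml}.
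\end{proof}

\section{Proofs}
\label{sec:proofs}
We analyze one stage in Section~\ref{sub:stage} and iterate it in Section~\ref{sub:main}. The faces are treated in Section~\ref{sub:faces}. Three ingredients are borrowed. Starting from a random guess and amplifying its bias is the plan of \cite{brassard}. Using a box to let Alice select one of two signs held by Bob is the oblivious transfer of \cite{ww}, which also underlies \cite{ic}. Replacing many independent runs by their Gaussian sum is the viewpoint of \cite{nw}.

\subsection{Proof of Proposition~\ref{prop:stage}}
\label{sub:stage}

\subsubsection{Passing to Gaussian Variables}
\label{subsub:gauss}
For each $n$, take a protocol that satisfies \eqref{eq:attainable} with $\epsilon=1/n$. Run it $L_n$ times independently, and let each party add its outputs and divide by $\sqrt{L_n}$. Denote the results by $W^{(n)}$ for Alice and $Z^{(n)}$ for Bob. They have the same first and second moments as $(S,T)$.

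There are only finitely many inputs $(u,v)$. By the Central Limit Theorem we can therefore choose $L_n$ so that, for every input, the law of $(W^{(n)},Z^{(n)})$ is within L\'evy--Prokhorov distance $1/n$ of the Gaussian law with these moments. Hence $(W^{(n)},Z^{(n)})$ converges in distribution to a pair $(W,Z)$ of standard Gaussian variables with
\begin{equation}
\label{eq:pair}
Z=f\rho W+\sqrt{1-\rho^2}\,N
\end{equation}
where $f=f(u,v)$ and where $N$ is a standard Gaussian variable independent of $W$.

By Sheppard's formula \cite{sheppard},
\begin{equation*}
\Pr\bigl(\sgn(W)\sgn(Z)=f\bigr)=\frac12+\frac1\pi\arcsin(\rho).
\end{equation*}
The boundary of this event has probability zero, so hard-limiting $W^{(n)}$ and $Z^{(n)}$ for large $n$ proves Part~(i).

For Part~(ii) we use two independent copies of $(W^{(n)},Z^{(n)})$. Their second moments converge to those of the limit, so their squares are uniformly integrable. Consequently,
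\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\E\bigl[\Xi\bigl(W_1^{(n)},Z_1^{(n)},W_2^{(n)},Z_2^{(n)}\bigr)\bigr]
=\E\bigl[\Xi(W_1,Z_1,W_2,Z_2)\bigr]
\end{equation}
for every Borel function $\Xi\colon\Reals^4\to\Reals$ that is continuous almost everywhere and bounded in absolute value by a quadratic polynomial. Here $(W_1,Z_1)$ and $(W_2,Z_2)$ are independent copies of the pair in \eqref{eq:pair}, which has a density because $\rho<1$.

\subsubsection{Symmetrizing the Box}
Let $t$ be a shared uniform bit and $r$ an independent shared uniform sign. On input $x\in\{0,1\}$, Alice feeds $x$ to the box and forms $A=r(-1)^{xt}\alpha_x(a)$. On input $y\in\{0,1\}$, Bob feeds $y\oplus t$ to the box and forms $B=r\beta_{y\oplus t}(b)$. For all $x$ and $y$,
\begin{equation}
\label{eq:sym1}
\E[A|x,y]=\E[B|x,y]=0,\qquad \E[A^2|x,y]=\E[B^2|x,y]=1
\end{equation}
and, by \eqref{eq:c},
\begin{equation}
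\label{eq:sym2}
\E[AB|x,y]=\frac12\sum_{t=0}^1(-1)^{xt}C_{x,y\oplus t}=c_x(-1)^{xy}.
\end{equation}

\subsubsection{The Soft Decision}
Suppose that Alice holds $(w_1,w_2)$ and Bob holds $(z_1,z_2)$. Alice computes the two scores
\begin{equation*}
s_0\triangleq c_0\rho w_1,\qquad s_1\triangleq c_1m_\rho(w_1)e_\rho(w_2).
\end{equation*}
The parties use one fresh symmetrized box with the inputs
\begin{equation*}
x=\I{|s_1|>|s_0|},\qquad y=\I{\sgn(z_1)\neq\sgn(z_2)}
\end{equation*}
where $\I{\cdot}$ is $1$ if its argument holds and $0$ otherwise. They output
\begin{equation}
\label{eq:outputs}
S'=\frac{A\,s_x}{\varphi(\rho)},\qquad T'=B\,z_1.
\end{equation}

We first evaluate this rule on the Gaussian limit $(W_1,Z_1,W_2,Z_2)$. By \eqref{eq:phi}, we have $\E[s_x^2]=\varphi(\rho)^2$. The function $m_\rho$ is even and positive, and $e_\rho$ is odd and strictly increasing with $|e_\rho|\leq1$. Since $c_1\neq0$, it follows that $\varphi(\rho)>0$. Moreover, $|\rho w|\leq m_\rho(w)$ by Jensen's Inequality, so $|s_x|\leq m_\rho(W_1)$. Thus
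\begin{equation*}
\varphi(\rho)^2\leq\E\bigl[m_\rho(W_1)^2\bigr]<\E[Z_1^2]=1
\end{equation*}
where the strict inequality holds because $m_\rho(W_1)$ is the conditional mean of $|Z_1|$ given $W_1$, and $|Z_1|$ is not a function of $W_1$.

By \eqref{eq:sym1}, both $S'$ and $T'$ have mean zero and second moment one. By \eqref{eq:sym2},
\begin{equation}
\label{eq:corr}
\E[S'T']=\frac1{\varphi(\rho)}\,\E\bigl[s_x\,c_x(-1)^{xy}Z_1\bigr].
\end{equation}
We condition on $(W_1,W_2)$, which determines $x$ and $s_x$. Where $x=0$, \eqref{eq:pair} gives
\begin{equation*}
\E\bigl[c_0Z_1\bigm|W_1,W_2\bigr]=f\,c_0\rho W_1=f s_0.
\end{equation*}
Where $x=1$, we obtain
\begin{align*}
\E\bigl[c_1(-1)^yZ_1\bigm|W_1,W_2\bigr]
&=c_1\,\E\bigl[|Z_1|\sgn(Z_2)\bigm|W_1,W_2\bigr]\\
&=c_1\,\E\bigl[|Z_1|\bigm|W_1\bigr]\,\E\bigl[\sgn(Z_2)\bigm|W_2\bigr]\\
&=c_1\,m_\rho(fW_1)\,e_\rho(fW_2)\\
&=f s_1.
\end{align*}
The first equality is due to Bob's choice of $y$, the second to the independence of the two pairs, the third to \eqref{eq:pair}, and the fourth to $m_\rho$ being even and $e_\rho$ odd. Substituting in \eqref{eq:corr} yields
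\begin{equation*}
\E[S'T']=f\,\frac{\E[s_x^2]}{\varphi(\rho)}=f\,\varphi(\rho).
\end{equation*}
Neither party needs to know $f$ in order to apply the rule.

Now apply the same rule to the two copies of $(W^{(n)},Z^{(n)})$. The means of $S'$ and $T'$ are still zero by \eqref{eq:sym1}. Their three second moments are the expectations of
\begin{equation*}
\frac{s_x^2}{\varphi(\rho)^2},\qquad z_1^2,\qquad \frac{s_x\,c_x(-1)^{xy}z_1}{\varphi(\rho)}.
\end{equation*}
These functions grow at most quadratically, since $|s_x|\leq|w_1|+1$. They are continuous outside the set where $z_1z_2=0$ or $|s_0|=|s_1|$. This set is Lebesgue-null, because for each $w_1$ at most two values of $w_2$ satisfy $|s_0|=|s_1|$. So \eqref{eq:limit} applies, and for large $n$ the outputs satisfy \eqref{eq:attainable} with $\varphi(\rho)$ in place of $\rho$. This completes the proof of Proposition~\ref{prop:stage}.

\subsection{Proof of Theorem~\ref{thm:main}}
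\label{sub:main}
Fix $f$. Let $U'$ be a shared uniform element of $\set U$, and let $r$ be an independent shared uniform sign. Bob outputs $T=rf(U',v)$. Alice outputs $S=r$ if $U'=u$, and a private uniform sign otherwise. Then $\E[ST]=f(u,v)/|\set U|$, so $\rho_0\triangleq1/|\set U|$ is attainable.

Both parts of the theorem have $c_1\neq0$. By Proposition~\ref{prop:stage}(ii), every term of the sequence
\begin{equation*}
\rho_{j+1}\triangleq\varphi(\rho_j),\qquad j=0,1,\ldots
\end{equation*}
therefore lies in $(0,1)$ and is attainable.

\subsubsection{An Error-Free Input}
Let $c_0=1$. Then \eqref{eq:phi} gives
\begin{equation*}
\varphi(\rho)^2-\rho^2=\E\Bigl[\max\bigl\{0,\;c_1^2\,m_\rho(W_1)^2e_\rho(W_2)^2-\rho^2W_1^2\bigr\}\Bigr].
\end{equation*}
The integrand is continuous and nonnegative, and it is positive when $W_1=0$ and $W_2\neq0$. Hence
\begin{equation}
\label{eq:gain}
\varphi(\rho)>\rho,\qquad 0<\rho<1.
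\end{equation}
Also, $\varphi$ is continuous on $(0,1)$ by dominated convergence, the integrand in \eqref{eq:phi} being at most $(|W_1|+1)^2$.

The sequence $\{\rho_j\}$ is thus increasing. A limit below $1$ would be a fixed point of $\varphi$, contrary to \eqref{eq:gain}, so $\rho_j\to1$. By Proposition~\ref{prop:stage}(i), the parties can produce signs whose product equals $f(u,v)$ with probability arbitrarily close to one. The choice $f(u,v)=(-1)^{uv}$ proves Part~(i).

\subsubsection{The Slope at Zero Correlation}
Assume \eqref{eq:cubic}. As $\rho\downarrow0$,
\begin{equation*}
m_\rho(w)\to\sqrt{2/\pi}\qquad\text{and}\qquad \frac{e_\rho(w)}{\rho}\to\sqrt{2/\pi}\,w.
\end{equation*}
Put $p\triangleq|c_0|$ and $q\triangleq2|c_1|/\pi$. Condition \eqref{eq:cubic} forces $p^2>1-(2/\pi)^4>(2/\pi)^2$, so $0<q<p\leq1$. We have
\begin{align*}
\varliminf_{\rho\downarrow0}\frac{\varphi(\rho)^2}{\rho^2}
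&\geq\E\bigl[\max\{p^2W_1^2,\,q^2W_2^2\}\bigr]\\
&=\frac4\pi\int_0^{\pi/2}\max\{p^2\cos^2\theta,\,q^2\sin^2\theta\}\,d\theta\\
&=p^2+\frac2\pi\Bigl(pq-(p^2-q^2)\arctan\frac qp\Bigr)\\
&\geq p^2+\frac2\pi\,\frac{q^3}{p}\\
&\geq c_0^2+\Bigl(\frac2\pi\Bigr)^4|c_1|^3.
\end{align*}
The first line is Fatou's Lemma and the second uses polar coordinates. For the third we split the integral at $\theta=\arctan(p/q)$. The fourth uses $\arctan\xi\leq\xi$ for $\xi\geq0$, and the last uses $p\leq1$.

By \eqref{eq:cubic} there are thus $\gamma>1$ and $\rho_*\in(0,1)$, depending only on $(c_0,c_1)$, such that $\varphi(\rho)\geq\gamma\rho$ for $0<\rho\leq\rho_*$. Some $\rho_j$ must then exceed $\rho_*$, however small $\rho_0$ is. Apply Proposition~\ref{prop:stage}(i) to this $\rho_j$, and let Alice send her sign to Bob. He obtains $f(u,v)$ with probability at least
\begin{equation*}
\frac12+\frac1{2\pi}\arcsin(\rho_*)
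\end{equation*}
which does not depend on $f$, $\set U$, or $\set V$. This proves Part~(ii).

\subsection{Proofs of Corollary~\ref{cor:dichotomy} and Theorem~\ref{thm:faces}}
\label{sub:faces}

\subsubsection{Distillable Faces}
Under the hypothesis of Corollary~\ref{cor:dichotomy}, Bob's output has the same law $\mu$ for all his inputs, namely the law of Alice's output under $x_*$. If $P(a,b|x,y)$ does not depend on $y$, then $P$ is local: the parties share a sample $b$ from $\mu$, Bob outputs it, and Alice draws $a$ from its conditional law given $(b,x)$.

Otherwise there are outputs $a',b'$ and inputs $x',y',y''$ with
\begin{equation*}
P(a',b'|x',y')\neq P(a',b'|x',y'').
\end{equation*}
Necessarily $x'\neq x_*$, $\mu(b')>0$, and $\Pr(a=a'|x')>0$. Label the inputs $x_*,x'$ by $0,1$ and the inputs $y',y''$ by $0,1$, and choose
\begin{equation*}
\alpha_0(a)=\frac{\I{a=b'}}{\sqrt{\mu(b')}},\quad
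\alpha_1(a)=\frac{\I{a=a'}}{\sqrt{\Pr(a=a'|x')}},\quad
\beta_0(b)=\beta_1(b)=\frac{\I{b=b'}}{\sqrt{\mu(b')}}.
\end{equation*}
Then $c_0=1$ and $c_1\neq0$, and the corollary follows from Theorem~\ref{thm:main}(i).

Next let $\set D\subseteq\{\pm d_{x0},\pm d_{x1}\}$ and put $x_*=1-x$. Every box in $\set F(\set D)$ wins with certainty when Alice's input is $x_*$. After Bob multiplies his output by $(-1)^{x_*y}$, which affects neither locality nor distillability, the corollary applies. The case $\set D\subseteq\{\pm d_{0y},\pm d_{1y}\}$ follows by exchanging the parties. This proves Theorem~\ref{thm:faces}(i).

\subsubsection{The Converse}
Let $\set D$ be as in Theorem~\ref{thm:faces}(ii). For $0<\eta<1$, let $P_\eta$ be the box that gives weight $\eta$ to the PR box and spreads the remaining weight uniformly over $\set D$. It is nonlocal, and it has the moment matrix
\begin{equation*}
\Gamma_\eta=(1-\eta)\Gamma_{\mathrm L}+\eta\,\Gamma_{\mathrm{PR}},\qquad
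\Gamma_{\mathrm L}\triangleq\frac1{|\set D|}\sum_{d\in\set D}\binom1d\binom1d^{\!\mathsf T}
\end{equation*}
where $\Gamma_{\mathrm{PR}}$ is any moment matrix of the PR box. Denote the two free entries of $\Gamma_{\mathrm{PR}}$ by $\zeta_A$ and $\zeta_B$. In view of Proposition~\ref{prop:ml}, it is enough to choose them so that $\Gamma_\eta$ is positive semidefinite for small $\eta$.

The matrix $\Gamma_{\mathrm L}$ is positive semidefinite. If it is nonsingular, any choice works. If its kernel is spanned by a single vector $k$, then either of the conditions
\begin{equation}
\label{eq:kernel}
k^{\mathsf T}\Gamma_{\mathrm{PR}}k>0\qquad\text{or}\qquad\Gamma_{\mathrm{PR}}k=0
\end{equation}
suffices. Indeed, for small $\eta$ the matrix $\Gamma_\eta$ is positive definite on the orthogonal complement of $k$. The Schur complement of this block, evaluated at $k$, is $\eta\,k^{\mathsf T}\Gamma_{\mathrm{PR}}k+O(\eta^2)$ in general, and it is zero if $\Gamma_{\mathrm{PR}}k=0$.

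The linear functional
\begin{equation*}
\ell_{xy}(d)\triangleq a_x-(-1)^{xy}b_y
\end{equation*}
is nonzero at $d_{xy}$ and vanishes at the other three of $d_{00},d_{01},d_{10},d_{11}$. These four vectors are therefore linearly independent. We consider the two cases of the theorem in turn.

Suppose that $\set D$ meets all four antipodal pairs. Then $\set D$ spans $\Reals^4$. So either $\Gamma_{\mathrm L}$ is nonsingular, or its kernel is spanned by a vector $k$ whose component $k_1$ at the index $1$ is nonzero. If $k_{A_0}k_{A_1}\neq0$ or $k_{B_0}k_{B_1}\neq0$, then a suitable choice of $\zeta_A$ or $\zeta_B$ makes $k^{\mathsf T}\Gamma_{\mathrm{PR}}k$ positive. Otherwise $k$ is supported on $\{1,A_x,B_y\}$ for some $x$ and $y$, and
\begin{equation*}
k^{\mathsf T}\Gamma_{\mathrm{PR}}k=k_1^2+\bigl(k_{A_x}+(-1)^{xy}k_{B_y}\bigr)^2>0.
\end{equation*}
Either way, the first condition in \eqref{eq:kernel} holds.

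Suppose instead that $\set D$ misses $\{\pm d_{xy}\}$, meets the other three pairs, and contains one of them entirely. The span of the vectors $(1,d)$, $d\in\set D$, then contains $(1,0,0,0,0)$ and has dimension four. Hence the kernel of $\Gamma_{\mathrm L}$ is spanned by the vector $k$ with $k_{A_x}=1$, $k_{B_y}=-(-1)^{xy}$, and all other components zero. The components of $\Gamma_{\mathrm{PR}}k$ at $1$, $A_x$, and $B_y$ vanish. The remaining two are
\begin{equation*}
\zeta_A-(-1)^{y}\qquad\text{and}\qquad(-1)^{x(1-y)}-(-1)^{xy}\zeta_B.
\end{equation*}
They vanish for $\zeta_A=(-1)^y$ and $\zeta_B=(-1)^x$, which gives the second condition in \eqref{eq:kernel}. This proves Theorem~\ref{thm:faces}(ii).

Finally, any five of the eight deterministic vertices meet at least three antipodal pairs and contain one of them entirely. Part~(ii) thus covers every face of dimension at least five, while Part~(i) includes faces of dimension four. Since distillable boxes collapse communication complexity, both concluding assertions of Theorem~\ref{thm:faces} follow.

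\section{Summary and Conclusion}
\label{sec:summary}
We showed that a box with one error-free input is either local or distillable. In the CHSH simplex this yields four-dimensional quantum voids on which all nonlocal boxes collapse communication complexity, and no face of larger dimension has this property. Since \eqref{eq:cubic} is an open condition, the collapse persists in a neighborhood of every nonlocal box on these faces. The protocol owes its reach to postponing the hard decision: the factor $2/\pi$ multiplies only the score $s_1$ that Alice falls back on, and leaves her main score $s_0$ intact.

Several questions are not settled here. Theorem~\ref{thm:faces} decides $68$ of the $70$ four-dimensional faces. It does not decide $\set D=\{\pm d_{00},\pm d_{11}\}$ and $\set D=\{\pm d_{01},\pm d_{10}\}$, nor all of the smaller faces. Quantum boxes fill the disc $c_0^2+c_1^2\leq1$, so the exponent $3$ in \eqref{eq:cubic} cannot be lowered below $2$, but we do not know its optimal value. Our argument also makes no attempt to economize on boxes.

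\appendix

\section{Appendix to Section~\ref{sec:results}}
\label{app:ml}
We prove Proposition~\ref{prop:ml}. Write the moment matrix as the Gram matrix of unit vectors $\psi,\xi_0,\xi_1,\chi_0,\chi_1$, and put
\begin{equation*}
g(a,x)\triangleq\frac{\psi+a\xi_x}2,\qquad h(b,y)\triangleq\frac{\psi+b\chi_y}2.
\end{equation*}
Then $\langle g(a,x),h(b,y)\rangle=P(a,b|x,y)$. Furthermore, $g(1,x)$ is orthogonal to $g(-1,x)$, and $\|g(a,x)\|^2$ is the probability of the output $a$ on input $x$. The same holds for $h$.

Consider a deterministic protocol without communication that uses $n$ boxes. We may assume that both parties query all of them. For a fixed $u$, Alice's output string $\mathbf a$ determines her box inputs $x_i(\mathbf a)$. The vectors
\begin{equation*}
g_{\mathbf a}\triangleq\bigotimes_{i=1}^n g\bigl(a_i,x_i(\mathbf a)\bigr)
\end{equation*}
are mutually orthogonal, because at the first queried box where two output strings differ the inputs agree. Also, $\|g_{\mathbf a}\|^2$ is the probability of $\mathbf a$. With $h_{\mathbf b}$ defined likewise, $\langle g_{\mathbf a},h_{\mathbf b}\rangle$ is the probability of $(\mathbf a,\mathbf b)$. For outputs $S$ and $T$ in $[-1,1]$ it follows that
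\begin{equation*}
\E[ST|u,v]=\langle G_u,H_v\rangle,\qquad
G_u\triangleq\sum_{\mathbf a}S(u,\mathbf a)\,g_{\mathbf a},\quad
H_v\triangleq\sum_{\mathbf b}T(v,\mathbf b)\,h_{\mathbf b}
\end{equation*}
where $\|G_u\|\leq1$ and $\|H_v\|\leq1$.

Now let $u,v\in\{0,1\}^\kappa$. The matrix with entries $(-1)^{u\cdot v}$ has operator norm $2^{\kappa/2}$, so
\begin{equation}
\label{eq:ip}
\Bigl|4^{-\kappa}\sum_{u,v}(-1)^{u\cdot v}\,\E[ST|u,v]\Bigr|\leq2^{-\kappa/2}.
\end{equation}
By averaging, \eqref{eq:ip} also holds for randomized protocols.

If one bit is communicated, then the expected answer is the sum of two terms of the form $\E[ST|u,v]$, one for each value of the bit. In each term the sender outputs the indicator that this value is sent, and the receiver outputs the answer given on receiving it. Computing $(-1)^{u\cdot v}$ with success probability $1/2+\delta$ on every input therefore requires $\delta\leq2^{-\kappa/2}$. As $\kappa$ is arbitrary, the box does not collapse communication complexity.

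\end{document}
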